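# Mackey objects in Tambara functors: a complete classification and a sharp Basterra–Mandell theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill proved that modules over a Tambara functor $R$ are equivalent to Mackey functor objects in Tambara functors over $R$. We classify the objects with an arbitrary system $\mathcal O$ of external transfers, and we determine exactly which pairs $(R,\mathcal O)$ satisfy Hill's conclusion. The results also cover bi-incomplete Tambara functors. We then prove that the same criterion governs the stabilizations of augmented commutative ring $G$-spectra.

## 1. Introduction

Let $G$ be a finite group. For a commutative ring $R$, square-zero extension identifies $R$-modules with abelian group objects in rings over $R$.

### Previous results

* Strickland [Str, §14] studied abelian group objects in Tambara functors over $R$. He showed that they form an abelian category, and that they need not come from $R$-modules.
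* Hill [Hi] proved that $R$-modules are equivalent to *Mackey functor objects*: abelian group objects with external transfers along all maps of finite $G$-sets. Leeman [Le] extended Hill's theory to incomplete Tambara functors and introduced a cotangent complex. Stahlhauer [Sta] developed a version for global power functors.
* Basterra and Mandell [BM] identified the stabilization of augmented commutative $R$-algebra spectra with $R$-modules. Lenz and Stahlhauer [LS] proved a global equivariant version, in which the spheres of the regular representations are inverted.

We determine what happens between the two extremes of no external transfers and all of them, over every base $R$.

### New results

Fix a compatible pair $(\mathcal A,\mathcal M)$ of indexing categories [BH]. "Tambara functor" will mean one with transfers along $\mathcal A$ and norms along $\mathcal M$. In the *complete case*, which is Hill's, both contain all maps.

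Fix a map $S\to R$ of Tambara functors and an indexing category $\mathcal O\subseteq\mathcal A$. Let $\mathrm{Mack}_{\mathcal O}(R)$ be the category of abelian group objects in $S$-Tambara functors over $R$ equipped with external transfers along $\mathcal O$ (see §4). Put
$$\Phi^KR=R(G/K)\Big/\sum_{L<K,\ L\to K\in\mathcal A}\mathrm{tr}_L^K\,R(G/L).$$
Call a proper inclusion $H<K$ belonging to $\mathcal M$

* **$\mathcal O$-bounded** if $H\le J<K$ for some $J$ with $J\to K\in\mathcal O$;
* **essential** if $\Phi^KR\neq0$ and it is not a composite of two proper inclusions in $\mathcal M$.

Let $E(R)$ be the set of essential inclusions, and $E_{\mathcal O}(R)$ the subset of $\mathcal O$-bounded ones.

**Theorem A.**

1. Abelian group objects over $R$ are equivalent to *linearly normed modules*: $R$-modules with additive norms $n_H^K$ as in Definition 3.1.
2. $\mathrm{Mack}_{\mathcal O}(R)$ is equivalent to the full subcategory on which $n_H^K=0$ for all $\mathcal O$-bounded $H<K$. It suffices to impose this for the inclusions in $E_{\mathcal O}(R)$.
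3. For $\mathcal O,\mathcal O'\subseteq\mathcal A$, we have $\mathrm{Mack}_{\mathcal O}(R)\subseteq\mathrm{Mack}_{\mathcal O'}(R)$ if and only if $E_{\mathcal O'}(R)\subseteq E_{\mathcal O}(R)$.
4. Square-zero extension $\mathrm{Mod}_R\to\mathrm{Mack}_{\mathcal O}(R)$ is an equivalence if and only if $E_{\mathcal O}(R)=E(R)$. It is an equivalence for all $S\to R$ if and only if $\mathcal M\subseteq\mathcal O$.

Hill's theorem is the "if" direction of (4) when $\mathcal A$, $\mathcal M$ and $\mathcal O$ all contain every map.

**Corollary B.** In the complete case, square-zero extension $\mathrm{Mod}_R\to\mathrm{Mack}_{\mathcal O}(R)$ is an equivalence if and only if $H\to K\in\mathcal O$ whenever $H$ is maximal in $K$ and $\Phi^KR\ne0$. In particular, every abelian group object comes from a module if and only if $1\in\mathrm{tr}_e^G R(G/e)$.

For the Burnside functor, therefore, no transfer can be omitted from Hill's theorem. For the constant functor $\underline{\mathbb Z}$, one needs exactly the transfers between subgroups of prime-power order.

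**Corollary C.** Let $\ell$ be the number of prime factors of $|G|$, counted with multiplicity. Every linearly normed module has a filtration with at most $\ell+1$ quotients, each an $R$-module with zero proper norms. Consequently, the vanishing of André–Quillen homology in degrees $\le d$ does not depend on which category $\mathrm{Mack}_{\mathcal O}(R)$ is used to define it.

Finally, let $R$ be a commutative orthogonal ring $G$-spectrum, and let $\mathcal C$ be the $\infty$-category of augmented commutative $R$-algebras. For a finite-dimensional real representation $V$ with $V^G\ne0$, put
$$\mathrm{Sp}^V(\mathcal C)=\lim\big(\cdots\xrightarrow{\Omega^V}\mathcal C\xrightarrow{\Omega^V}\mathcal C\big).$$

**Theorem D.** The augmentation ideal functor $U\colon\mathrm{Sp}^V(\mathcal C)\to\mathrm{Mod}_R$ is monadic. Its monad $\mathbb T$ preserves colimits, and for every pointed $G$-CW complex $X$,
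$$\Phi^K\mathbb T(R\wedge X)\simeq\Phi^KR\wedge\bigvee_{(H)\le K,\ V^H=V^K}(X^H)_{hW_KH}.$$
Here $\Phi^K$ denotes geometric fixed points, the wedge is over $K$-conjugacy classes, and $W_KH=N_KH/H$. The functor $U$ is an equivalence if and only if $V^H\ne V^K$ whenever $H$ is maximal in $K$ and $\Phi^KR\not\simeq0$.

**What is new.** Theorem A(1) makes explicit the structure studied by Strickland. I do not claim as new the equivalence with modules when $\mathcal A$ is complete and $\mathcal O\supseteq\mathcal M$. The case of Theorem D where $V$ is the regular representation is the fixed-group counterpart of [LS]. The contributions are the classification for arbitrary $\mathcal O$, the necessary and sufficient conditions, the bi-incomplete case, Corollary C for $d>0$, and Theorem D for arbitrary $V$.

## 2. Conventions

All $G$-sets are finite, and $X_y$ denotes the fibre of $X\to Y$ over $y$. We write $u|_W$, or just $u|$, for the restriction of $u$ along an evident map from $W$. The following background is in [BH, §§2–3].

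An indexing category $\mathcal O$ is a wide, pullback-stable, finite-coproduct-complete subcategory of $G$-sets. We write $H\to K\in\mathcal O$ if $G/H\to G/K$ lies in $\mathcal O$. A map $f$ lies in $\mathcal O$ exactly when every $G_x\to G_{f(x)}$ does. This relation on subgroups is transitive and closed under conjugation. It is also closed under *restriction*: if $H\to K\in\mathcal O$ and $L\le K$, then $H\cap L\to L\in\mathcal O$. A $K$-set $C$ is *$\mathcal O$-admissible* if $G\times_KC\to G/K$ lies in $\mathcal O$.

Given $f\colon X\to Y$ in $\mathcal M$ and $h\colon Z\to X$ in $\mathcal A$, let
$$\Pi=\{(y,s): s\text{ is a section of }h\text{ over }X_y\}.$$
There are projections $p\colon\Pi\to Y$ and $f'\colon X\times_Y\Pi\to\Pi$, and an evaluation map $e\colon X\times_Y\Pi\to Z$. *Compatibility* means that $p$ always lies in $\mathcal A$. It implies $\mathcal M\subseteq\mathcal A$.

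A Tambara functor is a product-preserving functor, with additive inverses, on the category of bispans $X\leftarrow U\to V\to Y$ with $U\to V$ in $\mathcal M$ and $V\to Y$ in $\mathcal A$. This category is generated by restrictions $f^*$, norms $N_f$ and transfers $T_h$. The relations are functoriality, base change, and the exponential formula
$$N_fT_h=T_pN_{f'}e^*.\tag{E}$$
In particular, $N_f(0)$ is $0$ over the image of $f$ and $1$ over its complement.

An $R$-module is an $\mathcal A$-Mackey functor $M$ with $R(X)$-module structures on the groups $M(X)$. These are compatible with restriction and satisfy the Frobenius relations
$$T_h(h^*a\cdot m)=a\cdot T_hm,\qquad T_h(a\cdot h^*m)=T_ha\cdot m.$$

## 3. Abelian group objects

**Definition 3.1.** A *linearly normed module* is an $R$-module $M$ with an additive map $n_f\colon M(X)\to M(Y)$ for each surjection $f\colon X\to Y$ in $\mathcal M$, such that:

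* **(N1)** $n_{\mathrm{id}}=\mathrm{id}$ and $n_{gf}=n_gn_f$;
* **(N2)** the maps $n_f$ satisfy base change with respect to restrictions;
* **(N3)** $n_f(am)=N_f(a)\,n_f(m)$;
* **(N4)** $n_fT_h=T_pn_{f'}e^*$, in the notation of (E).

Morphisms are module maps commuting with the $n_f$.

These axioms imply:

* **(N0)** if $Y$ is an orbit and $X$ is not, then $n_f=0$.

Indeed, write $X=X_1\sqcup X_2$ with both parts nonempty, and let $\epsilon_1,\epsilon_2$ be the corresponding idempotents. Then $N_f(\epsilon_i)=0$, so $n_f(m)=n_f(\epsilon_1m)+n_f(\epsilon_2m)=0$.

By (N0) and (N2), the structure is determined by the maps $n_H^K=n_{G/H\to G/K}$. All operations are additive, so linearly normed modules form an abelian category with levelwise kernels and cokernels.

**Proof of Theorem A(1).** Let $B\to R$ be an abelian group object with kernel $M$. The zero section splits $B$ as $R\oplus M$ and determines the map $S\to B$.

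The group law $B\times_RB\to B$ is additive and unital, so it is $(a,m,m')\mapsto a+m+m'$. For surjective $f$, the norm $N_f$ preserves $M$. It commutes with the group law, so its restriction $n_f$ to $M$ is additive. Axioms (N1)–(N4) are inherited from $B$.

For any $f\colon X\to Y$ in $\mathcal M$, put
$$P=\{(y,A):\emptyset\ne A\subseteq X_y\},$$
$$D=\{(y,A,x):x\in A\},\qquad D'=\{(y,A,x):x\in X_y\setminus A\},$$
where $(y,A)$ ranges over $P$. Formula (E) for the fold map $X\sqcup X\to X$ gives
$$N_f(a+m)=N_f(a)+T_{P\to Y}\big(N_{D'\to P}(a|)\cdot n_{D\to P}(m|)\big).\tag{1}$$
So $B$ is determined by $M$, and the functor $B\mapsto M$ is fully faithful.

Conversely, let $M$ be linearly normed. Give $B=R\oplus M$ componentwise restrictions and transfers, and define its norms by (1). We must check the relations of the bispan category.

Fix $a\in R(X)$ and $m\in M(X)$. For a bispan $\omega=(X\sqcup X\leftarrow U\to V\to Y)$, let $U_0,U_1$ be the preimages of the two copies of $X$. Let $V_1$ be the image of $U_1$, and $V_0$ its complement. Define
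$$c=N_{U_0\to V}(a|),\qquad b=c|_{V_0},\qquad \mu=c|_{V_1}\cdot n_{U_1\to V_1}(m|),$$
$$\langle\omega\rangle=T_{V_0\to Y}(b)+T_{V_1\to Y}(\mu)\in B(Y).$$

*Claim: $\theta\langle\omega\rangle=\langle\theta\circ\omega\rangle$ for every restriction, transfer or norm $\theta$.*

For transfers this is immediate, and for restrictions it follows from base change. Let $\theta=N_f$ with $f\colon Y\to Z$.

Let $\Pi$ be the set of pairs $(z,s)$ with $s$ a section of $V\to Y$ over $Y_z$. Put $W=Y\times_Z\Pi$, with its evaluation map to $V$. Then
$$\theta\circ\omega=(X\sqcup X\leftarrow W\times_VU\to\Pi\to Z).$$
Let $W_i\subseteq W$ be the preimage of $V_i$. Let $\Pi_1$ be the image of $W_1$ in $\Pi$, which is also the image of $W\times_VU_1$. Let $\Pi_0$ be its complement.

Apply (1) to $\langle\omega\rangle=T(b)+T(\mu)$, so that $P$ now consists of pairs $(z,A)$ with $\emptyset\neq A\subseteq Y_z$. By base change, (E) and (N4):

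* $N_fT(b)$ is a transfer from $\Pi_0$;
* $N_{D'\to P}(T(b)|)$ is a transfer from the set $Q'$ of triples $(z,A,s')$, with $s'$ a section of $V_0$ over $Y_z\setminus A$;
* $n_{D\to P}(T(\mu)|)$ is a transfer from the set $Q$ of triples $(z,A,s)$, with $s$ a section of $V_1$ over $A$.

By the Frobenius relations, the product of the last two is a transfer from $Q'\times_PQ$. Gluing sections identifies this set with $\Pi_1$. With $c'=N_{W_0\to\Pi}(b|)$, we obtain
$$N_f\langle\omega\rangle=T_{\Pi_0\to Z}(c'|)+T_{\Pi_1\to Z}\big(c'|\cdot n_{W_1\to\Pi_1}(\mu|)\big).$$
By (N1)–(N3),
$$n_{W_1\to\Pi_1}(\mu|)=N_{W_1\to\Pi_1}(c|)\cdot n_{W\times_VU_1\to\Pi_1}(m|).$$
Thus the total coefficients from $R$ over $\Pi_0$ and $\Pi_1$ are the restrictions of
$$N_{W\to\Pi}(c|)=N_{W\times_VU_0\to\Pi}(a|).$$
The resulting expression is $\langle\theta\circ\omega\rangle$, which proves the claim.

Now $a+m=\langle T_\nabla\rangle$, where $\nabla$ is the fold map. By the claim, the effect of a word in the generators on $a+m$ depends only on its composite bispan. So $B$ is a Tambara functor.

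The second term of (1) is additive in $m$. Hence the projection, the zero section, and addition and negation in $M$ are all Tambara maps, and $B$ is an abelian group object. Setting $a=0$ in (1) recovers $n_f$ for surjective $f$. ∎

Any $R$-module becomes linearly normed if we take $n_f=(f^*)^{-1}$ over the orbits where $f$ is bijective and $n_f=0$ over the others. The resulting object $B$ is the usual square-zero extension.

## 4. Mackey objects

For a $G$-set $Y$, let $B_{/Y}$ be the restriction of $B$ to $G$-sets over $Y$. For $t\colon T\to Y$ and $X\to Y$, write $X_T=X\times_YT$ and put
$$(F_tB)(X)=R(X)\times_{R(X_T)}B(X_T).$$
This is Hill's indexed power $F(T,B)$. If $B=R\oplus M$, then $F_tB$ corresponds to the linearly normed module $X\mapsto M(X_T)$.

An *$\mathcal O$-Mackey object* is an abelian group object $B$ with homomorphisms of abelian group objects
$$\tau_t\colon F_tB\to B_{/Y}\qquad(t\in\mathcal O).$$
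These must respect identities, composition and base change, and take disjoint unions $T\sqcup T'\to Y$ to sums. This unwinds the notion of group-like $\mathcal O$-commutative monoid from [HH]. For complete $\mathcal O$ it is Hill's definition. For minimal $\mathcal O$ it is just an abelian group object.

The next lemma adapts Hill's uniqueness argument.

**Lemma 4.1.** On $M$, the map $\tau_t\colon M(X_T)\to M(X)$ must be the transfer $T_{X_T\to X}$.

*Proof.* By base change, assume $X=Y$. Let $\delta\colon T\to T\times_YT$ be the diagonal, and let $\pi_1,\pi_2$ be the projections. Since $\tau_t$ commutes with the transfer along $t\in\mathcal A$,
$$\tau_t(m)=\tau_t(T_{\pi_2}T_\delta m)=T_t\,\tau_t(T_\delta m).$$
By base change, the last $\tau_t$ is $\tau_{\pi_1}$. The map $\pi_1$ is the disjoint union of an identity map and an off-diagonal part, and $T_\delta m=(m,0)$ in this decomposition. So $\tau_t(T_\delta m)=m$. ∎

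The transfers of $M$ satisfy all the coherence conditions. They commute with restrictions, transfers, scalars and module maps. So $\mathrm{Mack}_{\mathcal O}(R)$ is the full subcategory on which they also commute with norms. After base change, this condition reads
$$n_f\,T_{X_T\to X}=T_t\,n_{X_T\to T}\tag{2}$$
for every $t\colon T\to Y$ in $\mathcal O$ and every surjection $f\colon X\to Y$ in $\mathcal M$.

**Proof of Theorem A(2).**

*Step 1: condition (2) forces the bounded norms to vanish.* Let $H\le J<K$, with $H\to K\in\mathcal M$ and $J\to K\in\mathcal O$. Take $X=G/H$, $T=G/J$ and $Y=G/K$.

The map $X\to T$ gives a section $\sigma$ of $X_T\to X$. It is not surjective, because $J\ne K$. So $X_T$ is not an orbit, and $n_{X_T\to T}=0$ by (N0). Applying (2) to $T_\sigma m$ gives $n_H^K(m)=0$.

*Step 2: the converse.* Suppose all $\mathcal O$-bounded norms vanish. By (N4), the left side of (2) is a sum over the orbits of
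$$\Pi=\{(y,s)\mid s\colon X_y\to T_y\}.$$
The constant functions form a copy of $T$, and their contribution is the right side of (2).

Let $(y,s)$ be nonconstant, with stabilizer $K$. If $K$ is not transitive on $X_y$, its orbit contributes zero by (N0). Otherwise choose $x\in X_y$, and put $H=K_x$ and $J=K_{s(x)}$. The contribution then factors through $n_H^K$.

The function $s$ is $K$-equivariant, so $H\le J$. It is nonconstant on a transitive $K$-set, so $J\neq K$. Finally, $J\to K\in\mathcal O$ by restriction of $G_{s(x)}\to G_y$. Thus $H<K$ is $\mathcal O$-bounded, and the contribution is zero.

*Step 3: reduction to essential inclusions.* Suppose some $\mathcal O$-bounded norm $n_H^K$ is nonzero. Choose one with $|K|$ minimal, and then with $[K:H]$ minimal. Let $J$ be a bound. We show that $H<K$ is essential.

Suppose $H<L<K$ is a factorization in $\mathcal M$. If $L\le J$, then $L<K$ is bounded by $J$. Otherwise $H<L$ is bounded by $L\cap J$. In either case minimality gives $n_H^K=n_L^Kn_H^L=0$, a contradiction.

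Next let $L<K$ be any proper subgroup. If $LH\ne K$, then $\mathrm{res}^K_Ln_H^K=0$ by (N2) and (N0). If $LH=K$, then $L\not\le J$, so $L\cap H<L$ is bounded by $L\cap J$. By minimality,
$$\mathrm{res}_L^Kn_H^K=n_{L\cap H}^L\,\mathrm{res}^H_{L\cap H}=0.$$
By the Frobenius relations, every proper transfer in $R(G/K)$ now annihilates the image of $n_H^K$. That image is nonzero, so $\Phi^KR\ne0$. ∎

## 5. Every essential norm can be nonzero

The converse statements require examples over an arbitrary base $R$. We build them with a version of the ghost map, or Brauer morphism (compare [Th]).

Fix $K\le G$ and a commutative ring $\Lambda$. For a $G$-set $X$, consider $K$-maps $x\colon C\to X$, where $C$ is an $\mathcal M$-admissible $K$-orbit. Let $\Gamma_\Lambda(X)$ be the set of $\Lambda$-valued functions on the isomorphism classes of such maps. For $f\colon X\to Y$ and $y\colon C\to Y$, define
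$$(f^*\varphi)(x)=\varphi(fx),\qquad (T_f\varphi)(y)=\sum_{x\colon C\to X,\ fx=y}\varphi(x),$$
$$(N_f\varphi)(y)=\prod_{\text{orbits }D\subseteq C\times_YX}\varphi(D\to X).$$
In the last formula $f\in\mathcal M$, so each $D$ is admissible.

**Lemma 5.1.** $\Gamma_\Lambda$ is a Tambara functor. For $k=\Phi^KR$, there is a Tambara map $R\to\Gamma_k$.

*Proof.* Functoriality and base change are immediate. Products are preserved because each $C$ is an orbit, and addition is pointwise. Evaluated at $y$, both sides of (E) equal
$$\sum_s\ \prod_{\text{orbits }D\subseteq C\times_YX}\varphi(s|_D),$$
where $s$ runs over the $K$-maps $C\times_YX\to Z$ over $X$. For the left side this is distributivity in $\Lambda$. For the right side, such maps $s$ correspond to equivariant lifts of $y$ to $\Pi$.

Send $a\in R(X)$ to the function
$$\hat a(x)=\big[N_{G\times_KC\to G/K}(a|)\big]\in k,$$
where $a$ is restricted along the $G$-map induced by $x$. This commutes with restrictions. It commutes with norms by base change and transitivity.

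For a transfer $T_h$, formula (E) expresses $\widehat{T_ha}(y)$ as a sum over the orbits of the $\mathcal A$-admissible $K$-set of all set-theoretic lifts of $y$ along $h$. Non-fixed orbits give proper transfers, which vanish in $k$. The fixed points are the equivariant lifts $x$, and each contributes $\hat a(x)$. ∎

**Proposition 5.2.** Let $H<K$ be essential. There is a linearly normed module $M$ with $n_H^K\ne0$ that lies in $\mathrm{Mack}_{\mathcal O}(R)$ whenever $H<K$ is not $\mathcal O$-bounded.

*Proof.* Let $k=\Phi^KR\ne0$. The functor $\Lambda\mapsto\Gamma_\Lambda$ preserves limits, so $\Gamma_{k[\varepsilon]/\varepsilon^2}\to\Gamma_k$ is an abelian group object. Pull it back along $R\to\Gamma_k$. The resulting linearly normed module consists of all $k$-valued functions, with
$$(n_f\varphi)(y)=\begin{cases}\varphi(C\times_YX\to X)&\text{if }C\times_YX\text{ is an orbit},\\0&\text{otherwise.}\end{cases}\tag{3}$$

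Let $M$ consist of the functions that vanish unless $C\cong K/H$ or $C\cong K/K$. This is an $R$-submodule, because the module operations do not change $C$.

It is also closed under (3). An admissible quotient of $K/H$ has the form $K/L$ with $H\le L$ and $L\to K\in\mathcal M$. By restriction, $H\to L\in\mathcal M$. Since $H<K$ is essential, $L=H$ or $L=K$.

Evaluating (3) at the base point $K/K\to G/K$ shows that $n_H^K\ne0$ on $M$.

Finally, suppose $n_{H'}^{K'}\ne0$ on $M$, where $H'<K'$ is $\mathcal O$-bounded by $J'$. Then for some $y\colon C\to G/K'$, the $K$-set $D=C\times_{G/K'}G/H'$ is isomorphic to $K/H$ or $K/K$. Since $|D|>|C|$, the description of admissible quotients forces $D\cong K/H$ and $C\cong K/K$.

Now $C\times_{G/K'}G/J'$ is an $\mathcal O$-admissible quotient of $D$ with $[K':J']>1$ elements. Hence $H<K$ is $\mathcal O$-bounded. Theorem A(2) completes the proof. ∎

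**Proof of Theorem A(3).** If $E_{\mathcal O'}(R)\subseteq E_{\mathcal O}(R)$, apply A(2). Otherwise, apply Proposition 5.2 to an inclusion in $E_{\mathcal O'}(R)\setminus E_{\mathcal O}(R)$. This gives an object of $\mathrm{Mack}_{\mathcal O}(R)$ outside $\mathrm{Mack}_{\mathcal O'}(R)$. ∎

**Proof of Theorem A(4).** Every proper inclusion in $\mathcal M$ is $\mathcal M$-bounded. Thus $\mathrm{Mack}_{\mathcal M}(R)=\mathrm{Mod}_R$ and $E_{\mathcal M}(R)=E(R)$. The first assertion follows from A(3), and its condition holds whenever $\mathcal M\subseteq\mathcal O$.

Suppose instead that $H\to K$ lies in $\mathcal M$ but not in $\mathcal O$. Choose $J$ minimal subject to $H\le J\le K$ and $J\to K\in\mathcal O$. Then $H<J$ lies in $\mathcal M$, and by transitivity it is not $\mathcal O$-bounded.

Factor $H<J$ into as many proper inclusions in $\mathcal M$ as possible. The last one, $L<J$, is indecomposable and is not $\mathcal O$-bounded. Take $S=R$ to be the Burnside Tambara functor, forgetting the transfers outside $\mathcal A$ and the norms outside $\mathcal M$. Counting $J$-fixed points gives a surjection $\Phi^JR\to\mathbb Z$. So $L<J$ is essential, and the criterion fails. ∎

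**Proof of Corollary B.** In the complete case, the indecomposable inclusions are those of maximal subgroups. Such an inclusion is $\mathcal O$-bounded exactly when it lies in $\mathcal O$. This proves the first statement.

For minimal $\mathcal O$, the criterion says that $\Phi^KR=0$ for all $K\ne e$. By induction on $|K|$, this implies that every $\mathrm{tr}_e^K$ is surjective. Conversely, restricting an equation $1=\mathrm{tr}_e^G(a)$ to $K$ shows that $1\in\mathrm{im}(\mathrm{tr}_e^K)$. ∎

## 6. André–Quillen homology

We first describe the left adjoint $\mathrm{Ab}_{\mathcal O}$ of the forgetful functor from $\mathrm{Mack}_{\mathcal O}(R)$ to $S$-Tambara functors over $R$.

For $C\to R$, let $I$ be the kernel of $R\amalg_SC\to R$, where $\amalg_S$ is the pushout of Tambara functors. Let $I^2$ consist of the transfers of products of two elements of $I$. By (E), norms along surjections preserve $I^2$ and are additive modulo $I^2$. So $I/I^2$ is linearly normed.

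Formula (1) holds in $R\oplus I$ with $N$ in place of $n$. Hence maps $C\to R\oplus M$ under $S$ and over $R$ correspond to morphisms $I/I^2\to M$. Therefore $\mathrm{Ab}_{\mathcal O}(C)$ is the quotient of $I/I^2$ by the subobject generated by the $\mathcal O$-bounded norms.

In the complete case with $C=R$, minimal $\mathcal O$ gives the Green-functor differentials $I/I^2$. Complete $\mathcal O$ gives Hill's genuine differentials $I/I^{>1}$.

Choose a free simplicial resolution $P_\bullet\to R$ of $S$-Tambara functors. The André–Quillen homology in Corollary C is the homology of $L^{\mathcal O}=\mathrm{Ab}_{\mathcal O}(P_\bullet)$.

**Proof of Corollary C.** Let $M^{(j)}$ consist of the elements $T_h(a\cdot n_fm)$ for which the size of every fibre of $f$ has at least $j$ prime factors. Disjoint unions, (N2) and the Frobenius relations show that this is an $R$-submodule. We have $M^{(0)}=M$. We also have $M^{(\ell+1)}=0$, because by (N0) only maps between orbits contribute, and their degrees divide $|G|$.

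Let $g\in\mathcal M$ be a noninvertible map of orbits. By (N1)–(N4),
$$n_gT_h(a\cdot n_fm)=T_p\big(N_{g'}(a|)\cdot n_{g'f'}(m|)\big),$$
where $g'$ and $f'$ are pullbacks of $g$ and $f$. On the components not killed by (N0), both are maps of orbits, so their degrees multiply. Thus $n_gM^{(j)}\subseteq M^{(j+1)}$, which gives the filtration.

The complex $\mathrm{Hom}(L^{\mathcal O},M)=\mathrm{Hom}_{/R}(P_\bullet,R\oplus M)$ does not depend on $\mathcal O$. Call its cohomology $D^q(M)$. Each $P_q$ is free, so this complex is an exact functor of $M$. Hence $L^{\mathcal O}$ consists of projectives, and $D^*$ has long exact sequences. By the filtration, $D^q$ vanishes on $\mathrm{Mack}_{\mathcal O}(R)$ if and only if it vanishes on $\mathrm{Mod}_R$.

Finally, a nonnegatively graded complex of projectives has zero homology in degrees $\le d$ exactly when its cohomology with all coefficients vanishes in those degrees. ∎

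In the complete case, $d=0$ recovers the theorem of Hill, Lawson and Wilson that genuine and Green differentials vanish together (see [Wi, §2]).

## 7. Ring spectra

We prove Theorem D by linearizing the free algebra monad, following the method of [BM]. All constructions are derived. We use three standard facts.

**(S1)** The $\infty$-categories $\mathcal C$ and $\mathrm{Mod}_R$ are presentable, and are tensored and cotensored over pointed $G$-spaces. The augmentation ideal $I\colon\mathcal C\to\mathrm{Mod}_R$ is conservative and preserves limits, cotensors and filtered colimits. Its left adjoint $F$, the free algebra functor, therefore preserves tensors. The underlying model structures are those of [HHR, Appendix B].

**(S2)** Let $E_n$ be the universal $(G\times\Sigma_n)$-space for the family of subgroups meeting $\Sigma_n$ trivially. Put $D_nX=E_{n+}\wedge_{\Sigma_n}X^{\wedge n}$. For pointed $G$-CW complexes $X$ there is a natural equivalence
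$$IF(R\wedge X)\simeq R\wedge\bigvee_{n\ge1}D_nX.$$
It comes from the weak equivalences
$$\mathrm{Sym}^n(\mathbb S_c\wedge X)\leftarrow E_{n+}\wedge_{\Sigma_n}(\mathbb S_c\wedge X)^{\wedge n}\to\Sigma^\infty D_nX,$$
where $\mathbb S_c$ is a positive cofibrant sphere [HHR, Appendix B]. These maps commute with the assembly maps induced by diagonals. So $Z\wedge IF(R\wedge X)\to IF(R\wedge Z\wedge X)$ is induced by the diagonals $Z\to Z^{\wedge n}$.

**(S3)** The cyclic permutation of $(S^V)^{\wedge3}$ is $G$-homotopic to the identity. Hence $\mathrm{Sp}^V(\mathcal C)$ is presentable, and $S^V$ acts invertibly on it [Ro, §2]. When $\Omega^V$ preserves filtered colimits, such colimits in $\mathrm{Sp}^V(\mathcal C)$ are computed levelwise, and $\Omega^\infty\Sigma^\infty\simeq\operatorname{colim}_k\Omega^{kV}\Sigma^{kV}$ (compare [Ho, §4]).

**Proof of Theorem D.**

*Monadicity.* Since $V^G\ne0$, the circle $S^1$ acts invertibly on $\mathrm{Sp}^V(\mathcal C)$, so this $\infty$-category is stable. By (S1), $\Omega^V$ preserves filtered colimits in $\mathcal C$. The functor $U=I\Omega^\infty$ is thus a right adjoint between stable $\infty$-categories that preserves filtered colimits. It therefore preserves all colimits.

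It is also conservative. For an object $(B_k)$ we have $IB_0\simeq\Omega^{kV}IB_k$, and $\Omega^V$ is invertible on $\mathrm{Mod}_R$. By the Barr–Beck theorem [Lu, Theorem 4.7.3.5], $U$ is monadic. Its monad is
$$\mathbb T(M)=I\Omega^\infty\Sigma^\infty F(M)\simeq\operatorname{colim}_k\Omega^{kV}IF(S^{kV}\wedge M),$$
with transition maps adjoint to the assembly maps.

*The monad on free modules.* Write $V^{\oplus n}=V\oplus V_n$ as a representation of $G\times\Sigma_n$, where the first summand is the diagonal. Then
$$D_n(S^{kV}\wedge X)\cong S^{kV}\wedge\Big(E_{n+}\wedge_{\Sigma_n}(S^{kV_n}\wedge X^{\wedge n})\Big).$$
By (S2), after cancelling $S^{kV}$ the transition maps are induced by the inclusions $S^{kV_n}\to S^{(k+1)V_n}$. Hence
$$\mathbb T(R\wedge X)\simeq R\wedge\bigvee_{n\ge1}Q_n,\qquad Q_n=E_{n+}\wedge_{\Sigma_n}(S^{\infty V_n}\wedge X^{\wedge n}).$$
The unit of the monad is the inclusion of the summand $n=1$.

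*Geometric fixed points.* We have $\Phi^K(R\wedge Q_n)\simeq\Phi^KR\wedge Q_n^K$. If $\Sigma_n$ acts freely away from the base point on a $(G\times\Sigma_n)$-CW complex $Z$, then
$$(Z/\Sigma_n)^K\cong\bigvee_{[\rho\colon K\to\Sigma_n]}Z^{\Gamma_\rho}/C(\rho).$$
Here the wedge is over conjugacy classes of homomorphisms, $\Gamma_\rho$ is the graph of $\rho$, and $C(\rho)$ is the centralizer of its image.

Suppose $\rho$ corresponds to the $K$-set $\coprod_{i=1}^rK/H_i$. Then
$$\dim V_n^{\Gamma_\rho}=\sum_{i=1}^r\dim V^{H_i}-\dim V^K.$$
Since $V^{H_i}\supseteq V^K\ne0$, this is zero exactly when $r=1$ and $V^{H_1}=V^K$.

If the dimension is positive, $(S^{\infty V_n})^{\Gamma_\rho}$ is contractible. The space $E_n^{\Gamma_\rho}$ is a free contractible $C(\rho)$-space, so the corresponding summand of $Q_n^K$ is contractible.

In the remaining case, $\rho$ corresponds to an orbit $K/H$ with $V^H=V^K$. Then
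$$(S^{\infty V_n})^{\Gamma_\rho}=S^0,\qquad (X^{\wedge n})^{\Gamma_\rho}=X^H,\qquad C(\rho)\cong W_KH.$$
The summand is $(X^H)_{hW_KH}$. This proves the formula.

*The criterion.* The functor $U$ is an equivalence exactly when the unit $\mathrm{id}\to\mathbb T$ is one. Both functors preserve colimits, so it suffices to test on the generators $R\wedge G/L_+$. Geometric fixed points jointly detect equivalences, and on $\Phi^K$ the unit is the inclusion of the summand $H=K$.

So $U$ is an equivalence if $\Phi^KR\simeq0$ whenever some $H<K$ has $V^H=V^K$. Conversely, take $X=S^0$. Each such $H$ contributes an extra summand $\Phi^KR\wedge(BW_KH)_+$, which contains $\Phi^KR$ as a retract.

Finally, if $V^H=V^K$ for some $H<K$, the same holds for any maximal subgroup of $K$ containing $H$. This gives the stated criterion. ∎

Taking $V=\mathbb R$, the Basterra–Mandell theorem holds for the ordinary stabilization exactly when $\Phi^KR\simeq0$ for all $K\ne e$. Taking $V$ to be the regular representation gives an equivalence for every $R$.

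In general, for $H$ maximal in $K$, the condition $V^H\ne V^K$ says that $K/H$ embeds in $V$. The criterion of Theorem D is therefore that of Corollary B for the indexing category of the universe $V^{\oplus\infty}$.

## References

* [BH] A. Blumberg and M. Hill, *Bi-incomplete Tambara functors*, arXiv:2104.10521.
* [BM] M. Basterra and M. Mandell, *Homology and cohomology of $E_\infty$ ring spectra*, Math. Z. 249 (2005).
* [HH] M. Hill and M. Hopkins, *Equivariant symmetric monoidal structures*, arXiv:1610.03114.
* [HHR] M. Hill, M. Hopkins and D. Ravenel, *On the nonexistence of elements of Kervaire invariant one*, Ann. of Math. 184 (2016).
* [Hi] M. Hill, *On the André–Quillen homology of Tambara functors*, arXiv:1701.06219.
* [Ho] M. Hovey, *Spectra and symmetric spectra in general model categories*, J. Pure Appl. Algebra 165 (2001).
* [Le] E. Leeman, *André–Quillen (co)homology and equivariant stable homotopy theory*, thesis, University of Texas at Austin, 2019.
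* [LS] T. Lenz and M. Stahlhauer, *Global model categories and topological André–Quillen cohomology*, arXiv:2302.06207.
* [Lu] J. Lurie, *Higher Algebra*, 2017.
* [Ro] M. Robalo, *K-theory and the bridge from motives to noncommutative motives*, Adv. Math. 269 (2015).
* [Sta] M. Stahlhauer, *André–Quillen homology of global power functors and ultra-commutative ring spectra*, thesis, Bonn, 2023.
* [Str] N. Strickland, *Tambara functors*, arXiv:1205.2516.
* [Th] J. Thévenaz, *Some remarks on $G$-functors and the Brauer morphism*, J. Reine Angew. Math. 384 (1988).
* [Wi] N. Wisdom, *Affine étale group schemes over Tambara fields*, arXiv:2508.09365.
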